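\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Sym}{\mathrm{Sym}^+}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Short Proof Of Convergence For Expanding Flows]{A Short Proof Of Convergence For Flows Expanded By Support Function And Curvature Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ding and Li on closed, uniformly convex hypersurfaces in $\R^{n+1}$ expanding with speed $u^\alpha f^\beta$. Here $u$ is the support function, and $f$ is an inverse concave function of the principal radii whose dual vanishes on the boundary of the positive cone. For $\alpha\le0<\beta\le1-\alpha$, the flow exists for all time and its rescaling converges smoothly to a sphere centered at the origin. One comparison lemma, applied to spheres and to symmetries of the flow, bounds the support function and the speed and gives exponential convergence in $C^0$. The curvature bound follows from the joint convexity of the speed in the support function and the Weingarten map.
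\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Since Huisken's work on the mean curvature flow \cite{H}, many curvature flows have been shown to make convex hypersurfaces round. For expanding flows with speed of degree one in the principal radii this is due to Urbas \cite{U1}, and in the star-shaped case to Gerhardt \cite{G1} and Urbas \cite{U2}. Other speeds were treated by Chow and Tsai \cite{CT} and Gerhardt \cite{G2}.

Ivaki \cite{I} and Sheng and Yi \cite{SY} studied speeds built from the support function and an elementary symmetric function of the radii. Ding and Li \cite{DL1} allowed a general inverse concave function of the radii, and later extended their theorem to star-shaped hypersurfaces \cite{DL2} and to speeds containing the radial function \cite{DL3}. Our purpose is to give a simpler proof of the theorem of \cite{DL1}.

Let $X_0:\Sn\to\R^{n+1}$ parametrize a uniformly convex hypersurface $M_0$ with the origin in its interior. The flow in question is
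\begin{equation}\label{flow}
\begin{cases}
\partial_tX=\ip{X}{\nu}^\alpha f^\beta(\lambda_1,\dots,\lambda_n)\,\nu,\\
X(\cdot,0)=X_0,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal of $M_t=X(\Sn,t)$ and the $\lambda_i$ are its principal radii. Throughout, $f$ is smooth, positive and symmetric on the cone $\Gamma^+=(0,\infty)^n$, and
\begin{equation}\label{f}
f\text{ is homogeneous of degree one},\qquad \partial f/\partial\lambda_i>0 .
\end{equation}
We put $\gamma=f^\beta(1,\dots,1)$ and $p=1-\alpha-\beta$.

\begin{theorem}[Ding and Li \cite{DL1}]\label{main}
Let $n\ge2$ and $\alpha\le0<\beta\le1-\alpha$. In addition to \eqref{f}, suppose that
\begin{itemize}
\item[(i)] $f_*(\kappa_1,\dots,\kappa_n)=1/f(1/\kappa_1,\dots,1/\kappa_n)$ is concave on $\Gamma^+$;
\item[(ii)] $f_*$ tends to zero at the boundary of $\Gamma^+$.
\end{itemize}
Then for every smooth, closed, uniformly convex $M_0$ enclosing the origin, \eqref{flow} has a unique smooth solution by closed, uniformly convex hypersurfaces $M_t$, $0\le t<\infty$. Set
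\[
\phi(t)=e^{\gamma t}\quad\text{if }p=0,\qquad \phi(t)=(1+p\gamma t)^{1/p}\quad\text{if }p>0 .
\]
Then $\phi^{-1}M_t$ converges exponentially in $C^\infty$ to a round sphere centered at the origin.
\end{theorem}

As in \cite{DL1}, the rate refers to the normalized time $\tau=\gamma^{-1}\log\phi(t)$.

The proof in \cite{DL1}, like that in \cite{SY}, rests on three parabolic evolution equations: for the speed divided by the support function $u$, for $|\nabla\log u|^2$, and for the Weingarten map. When $p=0$, convergence is obtained by feeding the curvature bounds back into the second equation. We derive none of these equations, and use two observations in their place.

First, comparing a solution with the unit sphere, with its own time translates and with its own mirror images gives the bound for $u$, the bound for the speed, and the exponential decay of the oscillation of $u$. This needs no differentiation of the equation and no curvature bound, and it uses neither (i) nor (ii).

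Second, the speed is a convex nonincreasing function of $u$ and the Weingarten map together. At a small minimum of the principal radii, this makes the second derivative of the speed in the minimizing direction nonnegative, so the minimum cannot decrease. There are no gradient terms to absorb, and the quadratic inequality for inverse concave functions used in \cite{DL1,SY} is not needed. The same convexity makes the Evans--Krylov estimate applicable.

Several ingredients come from earlier work. The reflection argument is that of Chow and Gulliver \cite{CG}. For $\alpha=0$ their oscillation bound was used to study asymptotic roundness by Schn\"urer \cite{S} and Scheuer \cite{Sc}. For $\alpha\le0$, Ding and Li \cite{DL3} used reflection to get $C^0$ estimates for flows that blow up in finite time. Bounding a time derivative by comparison and homogeneity is an idea of B\'enilan and Crandall \cite{BC}. The use of the inverse of the matrix of radii goes back to Urbas \cite{U1}, and our identity \eqref{simons} is a form of Simons' identity. What we add is the way these are combined to replace the three evolution equations. From parabolic theory we quote only short time existence and the Evans--Krylov and Schauder estimates, which \cite{DL1} also needs.

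Section 2 reduces the flow to a scalar equation and collects the facts we use. Section 3 contains the estimates and long time existence, and Section 4 proves convergence.

\section{Preliminary}
Let $\nabla$ be the connection of the unit sphere $\Sn$. Components refer to orthonormal frames, and repeated indices are not summed. For $u\in C^\infty(\Sn)$ put
\[
b=b[u]=\nabla^2u+uI .
\]
The operator $b$ annihilates the linear functions $\ip{x}{z}$. Call $u$ \emph{admissible} if $u>0$ and $b>0$. We recall the following standard facts (see \cite{U1}). The admissible functions are the support functions of the smooth, closed, uniformly convex hypersurfaces enclosing the origin. The point with outer normal $x$ is $ux+\nabla u$, and this map has differential $b$. The eigenvalues of $b$ are the principal radii, and $W=b^{-1}$ is the Weingarten map. By the Ricci identities on $\Sn$,
\begin{equation}\label{ricci}
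\nabla_kb_{ij}\ \text{is totally symmetric},\qquad
\nabla_j\nabla_jb_{ii}-\nabla_i\nabla_ib_{jj}=b_{ii}-b_{jj}.
\end{equation}
At a point where $b=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, differentiating $W=b^{-1}$ twice gives
\[
\lambda_i^2\,\nabla_j\nabla_jW_{ii}=-\nabla_j\nabla_jb_{ii}+2\sum_k\lambda_k^{-1}(\nabla_jb_{ik})^2 .
\]
The last sum is symmetric in $i$ and $j$, so
\begin{equation}\label{simons}
\lambda_i^2\,\nabla_j\nabla_jW_{ii}=\lambda_j^2\,\nabla_i\nabla_iW_{jj}+\lambda_j-\lambda_i .
\end{equation}

We regard $f$ and $f_*$ as functions on the cone $\Sym$ of positive definite matrices, through the eigenvalues. A smooth symmetric function of the eigenvalues is a smooth function of the matrix \cite{B}, and a concave one is a concave function of the matrix \cite{D}. The speed is
\[
S[u]=u^\alpha f^\beta(b)=\Psi(u,W),\qquad
\Psi(s,A)=\exp\big(\alpha\log s-\beta\log f_*(A)\big).
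\]
The exponent is convex, by (i) and $\alpha\le0<\beta$. Together with \eqref{f} this gives
\begin{equation}\label{convex}
\Psi\text{ is convex on }(0,\infty)\times\Sym,\qquad
\frac{\partial\Psi}{\partial s}\le0,\qquad
\Big[\frac{\partial\Psi}{\partial A_{ij}}\Big]<0 .
\end{equation}
By orthogonal invariance, the last matrix is diagonal when $A$ is.

If $U(\cdot,t)$ is the support function of $M_t$, then $X=U\nu+\nabla U$, with $U$ and $\nabla U$ evaluated at $\nu$. Hence $X_t=U_t\nu+\nabla U_t+b[U]\nu_t$, and \eqref{flow} is equivalent to
\[
U_t=S[U],\qquad \nu_t=-b[U]^{-1}\nabla U_t .
\]
The second equation is an ODE on $\Sn$, which determines the diffeomorphisms $\nu(\cdot,t)$ for as long as $U$ exists. So only the first has to be solved. Since $S$ is homogeneous of degree $1-p$ and $\phi'=\gamma\phi^{1-p}$, the substitution $u=U/\phi$, $\tau=\gamma^{-1}\log\phi$ turns it into
\begin{equation}\label{eq}
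u_\tau=S[u]-\gamma u .
\end{equation}
From now on a \emph{solution} is a smooth admissible solution of \eqref{eq}, and $u_0$ is the support function of $M_0$. The equation is strictly parabolic by \eqref{f}, so every admissible initial value gives a solution for a short time.

We use the interior estimates of Evans--Krylov and Schauder in the following standard form; see \cite[\S5.5]{K} and \cite[Chapters IV and XIV]{L}.

\begin{theorem}\label{EK}
Let $V\subset\R^{2n+1}$ be open. Let $G(A,\xi)$ be smooth on $\Sym\times V$ and concave in $A$, with $[\partial G/\partial A_{ij}]>0$. Suppose that a smooth function $w$ satisfies
\[
w_\tau=G(D^2w,Dw,w,y)\qquad\text{for }|y|<r,\quad \tau_0-\sigma<\tau\le\tau_0,
\]
and that $(D^2w,Dw,w,y)$ stays in a compact set $\mathcal K\subset\Sym\times V$. Then, for each $k$, $|D^kw(0,\tau_0)|$ is bounded in terms of $k,r,\sigma,G$ and $\mathcal K$.
\end{theorem}

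\section{A Priori Estimates}
We begin with the comparison lemma. The set $\Omega$ in it is a closed hemisphere if $z\ne0$, and is all of $\Sn$, with empty boundary, if $z=0$.

\begin{lemma}\label{comp}
Let $u,v$ be solutions on $[0,T)$, let $\mu\ge1$ and $z\in\R^{n+1}$, and put $\Omega=\{x\in\Sn:\ip{x}{z}\ge0\}$. If
\[
u\le\mu v+e^{-\gamma\tau}\ip{x}{z}
\]
holds on $\Omega\times\{0\}$ and on $\partial\Omega\times[0,T)$, then it holds on $\Omega\times[0,T)$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ put $m=\mu+\varepsilon(1+\tau)$ and $\bar v=mv+e^{-\gamma\tau}\ip{x}{z}$. It suffices to show $u<\bar v$ on $\Omega\times[0,T)$. Otherwise $u$ first touches $\bar v$ at a positive time and at an interior point of $\Omega$. There
\[
u=\bar v\ge mv,\qquad b[u]\le b[\bar v]=m\,b[v].
\]
Since $\alpha\le0<\beta$ and $\alpha+\beta\le1$, we get $S[u]\le m^{\alpha+\beta}S[v]\le mS[v]$. This gives the contradiction
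\[
0\le(u-\bar v)_\tau=S[u]-mS[v]-\varepsilon v<0.\qedhere
\]
\end{proof}

The case $\mu=1$, $z=0$ shows that a solution is determined by its initial value. Let $u$ be the solution starting from $u_0$, on its maximal interval $[0,T)$, and write $S=S[u]$.

\begin{lemma}\label{three}
There are positive constants $C_1,c_2,C_2,L$, depending only on $u_0,f,\alpha,\beta$, such that for $0\le\tau<T$ and $x,y\in\Sn$,
\begin{gather}
1/C_1\le u\le C_1,\label{c0}\\
c_2\le S/u\le C_2,\label{speed}\\
|u(x,\tau)-u(y,\tau)|\le Le^{-\gamma\tau}|x-y|.\label{osc}
\end{gather}
\end{lemma}

\begin{proof}
Choose the constants so that all three estimates hold at $\tau=0$, with strict inequalities in \eqref{speed} and with $c_2<\gamma<C_2$.

\emph{The unit sphere.} The constant $1$ is a solution. Lemma \ref{comp} with $z=0$ preserves $u\le C_1\cdot1$ and $1\le C_1u$, which is \eqref{c0}.

\emph{Time translates.} Since $(\log u)_\tau=S/u-\gamma$, for all small $h>0$ the inequalities
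\[
u(\cdot,\tau+h)\le e^{(C_2-\gamma)h}u(\cdot,\tau),\qquad
u(\cdot,\tau)\le e^{(\gamma-c_2)h}u(\cdot,\tau+h)
\]
hold at $\tau=0$. Both factors exceed $1$, so by Lemma \ref{comp} they hold for all $\tau<T-h$. Taking logarithms, dividing by $h$ and letting $h\to0$ gives \eqref{speed}.

\emph{Mirror images.} For a unit vector $e$ let $Rx=x-2\ip{x}{e}e$. Then $u(Rx,\tau)$ is a solution. On the hemisphere $\ip{x}{e}\ge0$ we have $|x-Rx|=2\ip{x}{e}$, so
\[
u(x,\tau)\le u(Rx,\tau)+e^{-\gamma\tau}\ip{x}{2Le}
\]
holds there at $\tau=0$. On the equator it is always an equality. By Lemma \ref{comp} it holds on the hemisphere for all $\tau$. Given $x\ne y$, take $e=(x-y)/|x-y|$. Then $2\ip{x}{e}=|x-y|$ and $Rx=y$, and \eqref{osc} follows.
\end{proof}

Next we bound the principal radii.

\begin{lemma}\label{radii}
There is a constant $C_3$, depending only on $u_0,f,\alpha,\beta$, such that $1/C_3\le\lambda_i\le C_3$ on $\Sn\times[0,T)$.
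\end{lemma}

\begin{proof}
By Lemma \ref{three} we can fix $\delta>0$ with $b[u_0]\ge\delta I$ and with $u\ge\delta$, $S\ge\gamma\delta$ for all $\tau$. We claim that $b\ge\delta I$ for all $\tau$.

If not, then for some $T'<T$ the least eigenvalue of $b$ attains a minimum $\lambda_1<\delta$ over $\Sn\times[0,T']$, necessarily at a positive time. At that point diagonalize $b$, with $b_{11}=\lambda_1$. Extend $e_1$ by parallel transport along geodesics from the point, independently of $\tau$. Then $b(e_1,e_1)$ has a minimum there and $W(e_1,e_1)$ has a maximum, so $\partial_\tau b_{11}\le0$ and $\nabla_i\nabla_iW_{11}\le0$ for every $i$. By \eqref{simons} and the definition of $b$,
\[
\lambda_i^2\,\nabla_1\nabla_1W_{ii}\le\lambda_1-\lambda_i\le0,\qquad
\nabla_1\nabla_1u=\lambda_1-u\le0 .
\]
As $S=\Psi(u,W)$, the chain rule and \eqref{convex} give
\[
\nabla_1\nabla_1S\ge\frac{\partial\Psi}{\partial s}\,\nabla_1\nabla_1u
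+\sum_i\frac{\partial\Psi}{\partial A_{ii}}\,\nabla_1\nabla_1W_{ii}\ge0 .
\]
Hence, by \eqref{eq}, $\partial_\tau b_{11}=\nabla_1\nabla_1S+S-\gamma\lambda_1>0$. This contradiction proves the claim.

The curvatures $\kappa_i=1/\lambda_i$ are therefore at most $1/\delta$, and $f_*(\kappa)=(u^\alpha/S)^{1/\beta}$ has a positive lower bound by Lemma \ref{three}. By (ii), $\kappa$ stays in a compact subset of $\Gamma^+$.
\end{proof}

Equation \eqref{eq} need not be concave in $\nabla^2u$. For higher regularity we therefore write the hypersurface as a graph, as is done with radial graphs in \cite{G1,U2}.

\begin{theorem}\label{long}
We have $T=\infty$, and $\sup_{\tau\ge0}\|u(\cdot,\tau)\|_{C^k(\Sn)}<\infty$ for every $k$.
\end{theorem}

\begin{proof}
Put $r=1/(3C_1)$. By \eqref{c0}, the hypersurface with support function $u(\cdot,\tau)$ lies between the spheres of radii $3r$ and $C_1$ about the origin. So in any orthonormal coordinates of $\R^{n+1}$, its lower part over $\{y\in\R^n:|y|\le2r\}$ is the graph of a smooth convex function $w(y,\tau)$ with $|w|\le C_1$. By convexity, $|Dw|\le2C_1/r$ for $|y|\le r$.

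Let $\omega=(1+|Dw|^2)^{1/2}$ and $P=(I+Dw\otimes Dw)^{-1/2}$. The outer normal, the support function and the Weingarten matrix of the graph are
\[
\nu=\frac{(Dw,-1)}{\omega},\qquad s=\frac{y\cdot Dw-w}{\omega},\qquad A=\frac{P\,D^2w\,P}{\omega}.
\]
Its normal velocity is $-w_\tau/\omega$, so \eqref{eq} becomes
\[
w_\tau=\omega\big(\gamma s-\Psi(s,A)\big).
\]
By \eqref{convex}, this equation is strictly parabolic and concave in $D^2w$ on the set $\{D^2w>0,\ s>0\}$. For $|y|\le r$, \eqref{c0} and Lemma \ref{radii} keep $(D^2w,Dw,w,y)$ in a fixed compact part of that set. Theorem \ref{EK} now bounds every $D^kw(0,\tau)$ for $\min\{1,T/2\}\le\tau<T$, uniformly in $\tau$ and in the choice of coordinates.

Each point of the hypersurface is $(0,w(0,\tau))$ in suitable coordinates. Also $u(\nu,\tau)=s$, and the differential of $y\mapsto\nu$ has bounded inverse by Lemma \ref{radii}. Hence $u(\cdot,\tau)$ is bounded in every $C^k(\Sn)$ on $[0,T)$, and by \eqref{eq} so is $u_\tau$. If $T$ were finite, $u(\cdot,\tau)$ would converge smoothly as $\tau\to T$. The limit would be admissible by \eqref{c0} and Lemma \ref{radii}, and short time existence would extend the solution past $T$.
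\end{proof}

\section{Proof Of Theorem 1.1}
By the reduction in Section 2, Theorem \ref{long} and Lemma \ref{comp} give existence for all time and uniqueness for \eqref{flow}. We next show that $u$ converges uniformly, at an exponential rate, to a constant $r_\infty>0$.

\medskip
Case (i): $\alpha<1-\beta$. For each $a>-1$ the function $(1+ae^{-p\gamma\tau})^{1/p}$ is a solution. Comparing $u$ with the two such solutions that start from $\min u_0$ and $\max u_0$, we find
\[
|u^p-1|\le e^{-p\gamma\tau}\max|u_0^p-1| .
\]
So the assertion holds with $r_\infty=1$.

\medskip
Case (ii): $\alpha=1-\beta$. Every positive constant is a solution, so by Lemma \ref{comp} $\min u(\cdot,\tau)$ is nondecreasing and $\max u(\cdot,\tau)$ is nonincreasing. By \eqref{osc} they have a common limit $r_\infty>0$, and
\[
|u-r_\infty|\le2Le^{-\gamma\tau}.
\]

In both cases, Theorem \ref{long} and the interpolation inequality
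\[
\|u-r_\infty\|_{C^k}^2\le C(n,k)\,\|u-r_\infty\|_{C^0}\,\|u-r_\infty\|_{C^{2k}}
\]
give exponential convergence in every $C^k(\Sn)$. Thus the parametrizations $ux+\nabla u$ of $\phi^{-1}M_t$ converge exponentially in $C^\infty$ to $r_\infty x$, the sphere of radius $r_\infty$ centered at the origin. \qed

\end{document}
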